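# A short proof of the noncommutative Auslander theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, He and Zhang determined when $R\#H\to\operatorname{End}_{R^H}(R)$ is an isomorphism, for $R$ a noetherian PI algebra of finite injective dimension that is local or connected graded. The existing proofs rest on the Cohen–Macaulay theorem of Stafford and Zhang. We give a short proof of the full result, including the Cohen–Macaulay formula, from textbook ring theory.

## 1. The theorem, earlier proofs, and what is new

Let $H$ be a finite-dimensional semisimple Hopf algebra over a field $k$, acting on an algebra $R$. Let $e\in H$ be the integral with $\varepsilon(e)=1$. Put $B=R\#H$ and $I=BeB$. The *Auslander map* is
$$\varphi\colon B\to\operatorname{End}_{R^H}(R),\qquad \varphi(rh)(x)=r(h\cdot x).$$

For a left or right $R$-module $M$, write $|M|$ for its Krull dimension, with $|0|=-1$, and put
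$$E^i(M)=\operatorname{Ext}^i_R(M,R),\qquad M^*=E^0(M),\qquad j(M)=\inf\{i:E^i(M)\ne0\}.$$
As usual, "noetherian" and "finite injective dimension" are two-sided conditions. *Local* means simple artinian modulo the Jacobson radical.

The main theorem of Bao, He and Zhang is the following.

**Theorem A** [BHZ1, Theorem 0.2]. *Let $R$ be a noetherian PI algebra, local or connected graded, of finite injective dimension $n\ge2$. Regard $B/I$ as a right $R$-module. The following are equivalent.*

1. *$\varphi$ is an isomorphism.*
2. *The pertinency $|R|-|B/I|$ is at least $2$.*
3. *The action is homologically small, that is, $j(B/I)\ge2$.*

The field is arbitrary, the action need not preserve the grading, and $R$ need not be finite over its centre.

**Earlier proofs.** The original proof uses the theory of quotient categories developed in [BHZ2]. The shortest route I know in the literature replaces this by Buchweitz's criterion [Bu, Proposition 2.9] and the fact that $R\subseteq B$ is a Frobenius extension. These tools are combined in [Z]; see [CLW, LZ] for recent developments. They give (1)⇔(3) formally. To reach condition (2), both routes invoke the following theorem, which contains the real difficulty.

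**Theorem B** (Stafford–Zhang [SZ, Theorem 1.1 and Corollary 3.13]). *Let $R$ be a noetherian PI algebra, local or connected graded, of finite injective dimension $n$. Every nonzero finitely generated right module $M$, graded or not, satisfies*
$$j(M)+|M|=n.$$

The commutative proof does not carry over directly. If $T$ is a prime factor ring of $R$, then $E^i(T)$ is visibly finitely generated on the left, but central elements of $T$ act on it from the right. So Nakayama's lemma is not immediately available. Stafford and Zhang first prove a two-sided finiteness theorem for Ext of bimodules, and then use spectral sequences.

**What is new.** The contribution is the direct proof of Theorem B in §§3–4, and hence a short complete proof of Theorem A.

- Instead of proving two-sided finiteness, we regard a quotient map $E^i(T)\to Z$ as a single element of a Tor group. That element is killed by a central element of $T$ (Lemma 6).
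- Instead of using spectral sequences, we obtain both inequalities in Theorem B from one cokernel in a dualized free resolution.

The proof uses no quotient categories, dualizing complexes or Auslander condition, and no finiteness property of $R^H$. It invokes no result of [BHZ1], [BHZ2], [Bu] or [SZ].

I claim no novelty for the statements of the individual lemmas. Section 2 is Buchweitz's argument written with elements. Estimates like Lemma 3 occur in [BW] and [BHZ1, Lemma 3.1]. Lemma 5 is Jategaonkar's [J], Corollary 7(b) is modelled on Bass's lemma [Ba], and the cokernel in §4 is an Auslander–Bridger transpose [AB]. For related results on fully bounded rings, see [Br, T].

Section 5 covers the other two classes in the abstract of [BHZ1]. It is not needed for Theorem A.

## 2. The formal equivalence

**Proposition 1.** *For any $H$-module algebra $R$, the map $\varphi$ is bijective if and only if $j(B/I)\ge2$.*

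*Proof.* Identify $R$ with $Be=Re$, and $R^H$ with $eBe=R^He$. Then $\varphi$ is the composite
$$B\xrightarrow{\ \lambda\ }\operatorname{Hom}_B(I,B)\xrightarrow{\ \rho\ }\operatorname{End}_{eBe}(Be)$$
of left multiplication and restriction. The map $\rho$ is injective because $Be$ generates $I$ as a right ideal.

If $\lambda$ is injective, then $\rho$ is also surjective. Indeed, extend $f\in\operatorname{End}_{eBe}(Be)$ to $I$ by
$$\sum x_iy_i\longmapsto\sum f(x_i)y_i\qquad(x_i\in Be,\ y_i\in eB).$$
This is well defined: if $\sum x_iy_i=0$, then $\sum f(x_i)y_iz=f(\sum x_iy_iz)=0$ for every $z\in Be$, so $\sum f(x_i)y_i\in\ker\lambda=0$.

Hence $\varphi$ is bijective exactly when $\lambda$ is, that is, when $\operatorname{Ext}^i_B(B/I,B)=0$ for $i=0,1$.

It remains to replace $B$ by $R$ in these Ext groups. There is an integral $\mu\in H^*$ such that $\sum h_{(1)}\mu(h_{(2)})=\mu(h)1$ and the form $\mu(hh')$ on $H$ is nondegenerate [Mo, Theorem 2.1.3]. By the first property, $\tau(rh)=r\mu(h)$ defines an $R$-bimodule map $B\to R$. A basis of $H$ is a basis of $B$ over $R$ on either side. So by the second property, $b\mapsto\tau(b\,\cdot)$ is an isomorphism $B\cong\operatorname{Hom}_R(B,R)$ of right $B$-modules. Since $B_R$ is free, adjunction gives $\operatorname{Ext}^i_B(B/I,B)\cong E^i(B/I)$. ∎

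## 3. Ext over a noetherian PI ring

In this section $R$ is any noetherian PI ring. Modules are finitely generated, apart from localizations and injective hulls. Every statement also holds with left and right exchanged. Until Corollary 7, Krull dimensions may be ordinals.

A *prime factor* of $R$ is a ring $T=R/\mathfrak p$ with $\mathfrak p$ prime. Let $T^\circ$ be its set of nonzero central elements. We use the elementary properties of Krull dimension [MR, Chapter 6], in particular $|M|=\max(|N|,|M/N|)$ for $N\subseteq M$, and $|T/xT|<|T|$ for $x\in T^\circ$. We also use three textbook facts.

* **(F1)** The localization $Q_T$ of $T$ at $T^\circ$ is simple artinian. Thus every nonzero ideal of $T$ meets $T^\circ$ [MR, 13.6.5].
* **(F2)** For every module $M$, the module $R/\operatorname{ann}M$ embeds in some $M^m$. Thus $|M|=|R/\operatorname{ann}M|$ [MR, 13.6.6; GW, Chapter 9].
* **(F3)** A bimodule over two noetherian PI rings that is finitely generated on each side has the same Krull dimension on each side [MR, 6.4.13].

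**Lemma 2.** *Let $\mathcal C$ be a class of right modules that contains $0$ and is closed under extensions and direct summands. If $\mathcal C$ contains all prime factors $T$ with $|T|\le|M|$, then $M\in\mathcal C$.*

*Proof.* Induct on $|M|$. A product of primes containing $\operatorname{ann}M$ kills $M$. So $M$ has a finite filtration in which each factor $N$ is a module over a prime factor $T$, with $|T|\le|M|$ by (F2).

By (F1), $N^b\otimes_TQ_T$ is free for some $b\ge1$. Clearing denominators in a basis gives an embedding $T^a\to N^b$ whose cokernel is killed by some $x\in T^\circ$. The cokernel lies in $\mathcal C$ by induction. Hence so do $N^b$, $N$ and $M$. ∎

**Lemma 3.** *If $M$ is a right module and $T$ is a prime factor with $|M|<|T|$, then $\operatorname{Tor}^R_i(M,Q_T)=0$ for all $i$.*

*Proof.* By Lemma 2 we may take $M$ to be a prime factor $T'$. Resolving either argument shows that the bimodule $W=\operatorname{Tor}_i^R(T',T)$ is a subquotient of some $T^a$ on the right, and of some $(T')^b$ on the left. By (F3), $|W|\le|T'|<|T|$. By (F2) and (F1), $Wx=0$ for some $x\in T^\circ$. So its localization $\operatorname{Tor}_i^R(T',Q_T)$ is zero. ∎

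**Lemma 4.** *For every right module $M$ and every $i$, we have $|E^i(M)|\le|M|$.*

*Proof.* Let $N$ be any $R$-bimodule that is finitely generated on each side. We show by induction on $|N|$ that the left module $X=\operatorname{Ext}^i_R(M,N)$ satisfies $|X|\le|M|$. The lemma is the case $N=R$.

If $N\neq0$, choose a nonzero sub-bimodule $N'$ whose right annihilator $\mathfrak p$ is maximal among such annihilators. Maximality implies that $\mathfrak p$ is prime. It also implies that each $y\in(R/\mathfrak p)^\circ$ acts injectively on $N'$, since the kernel of $y$ is a sub-bimodule with larger annihilator. Repeating this in $N/N'$ gives a finite filtration of $N$ with factors of this kind. By the long exact sequence we may assume $N=N'$. Put $T=R/\mathfrak p$, so that $|T|=|N|$.

The left module $X$ is a subquotient of some $N^a$. So it is finitely generated, and we are done if $|N|\le|M|$. Otherwise, since $Q_T$ is semisimple, Lemma 3 gives
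$$\operatorname{Ext}^i_R(M,N\otimes_TQ_T)\cong\operatorname{Hom}_{Q_T}\bigl(\operatorname{Tor}_i^R(M,Q_T),\,N\otimes_TQ_T\bigr)=0.$$
The left side is the localization of $X$ at $T^\circ$, which acts on $X$ by left module endomorphisms. Hence a single $y\in T^\circ$ kills $X$. The sequence $0\to N\xrightarrow{y}N\to N/Ny\to0$ now embeds $X$ in $\operatorname{Ext}^i_R(M,N/Ny)$. Since $|N/Ny|<|N|$, induction applies. ∎

The next lemma is classical; we include its proof.

**Lemma 5** (Jategaonkar). *If $Z$ is an essential submodule of a left module $F$, then $|F|=|Z|$.*

*Proof.* Factor out $\operatorname{ann}F$, so that $R\subseteq F^m$ by (F2). The ideal $L=(R\cap Z^m)R$ is essential as a left ideal. It is a finite sum of homomorphic images of $R\cap Z^m$, so $|L|\le|Z|$. By (F3) and (F2), its right annihilator $\mathfrak b$ satisfies $|R/\mathfrak b|\le|Z|$. But $\mathfrak b$ lies in the left singular ideal, which is nilpotent in a noetherian ring [MR, 2.3.4]. So $|F|=|R|=|R/\mathfrak b|\le|Z|$. ∎

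Here is the substitute for Nakayama's lemma.

**Lemma 6.** *Let $T$ be a prime factor, regarded as a right module. Let $Z$ be a quotient of the left module $E^i(T)$ with $|Z|<|T|$. Then $Z$ is a subquotient of $E^{i+1}(T/xT)$ for some $x\in T^\circ$.*

*Proof.* Let $J$ be the injective hull of $Z$. By Lemma 5, every finitely generated submodule of $J$ has dimension less than $|T|$. Lemma 3 and passage to the direct limit give $\operatorname{Tor}^R_i(Q_T,J)=0$. Thus every element of $\operatorname{Tor}^R_i(T,J)$ is killed by some element of $T^\circ$.

We have $P\otimes_RJ\cong\operatorname{Hom}_R(P^*,J)$ for $P$ free of finite rank, and $\operatorname{Hom}_R(-,J)$ is exact. Hence there is an isomorphism, natural in the right module $T$,
$$\operatorname{Tor}_i^R(T,J)\cong\operatorname{Hom}_R(E^i(T),J).$$
The map $E^i(T)\twoheadrightarrow Z\subseteq J$ is therefore killed by some $x\in T^\circ$. In other words, $Z$ is a quotient of $E^i(T)/E^i(T)x$. The sequence $0\to T\xrightarrow{x}T\to T/xT\to0$ embeds this module in $E^{i+1}(T/xT)$. ∎

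**Corollary 7.** *Suppose that the left module $R$ has finite injective dimension $n$.*

*(a) For every left module $N$ and $0\le i\le n$, we have $|E^i(N)|\le n-i$. In particular, $|R|\le n$.*

*(b) If $M$ is a left or right module with $E^i(M)\ne0$, then $E^l(U)\ne0$ for some simple module $U$ on the same side and some $l$ with $i\le l\le i+|M|$.*

*Proof.* (a) Use descending induction on $i$, starting from $E^{n+1}=0$. By Lemma 2 we may take $N$ to be a prime factor $T$.

Suppose $|E^i(T)|>n-i$. Since $E^i(T)$ is noetherian, it has a quotient $Z$ with $|Z|\ge n-i$ whose proper quotients all have dimension less than $n-i$. By the definition of Krull dimension, $|Z|=n-i$. Lemma 4 gives $|Z|<|E^i(T)|\le|T|$. By Lemma 6, $|E^{i+1}(T/xT)|\ge n-i$ for some $x$, contrary to the induction hypothesis.

The last assertion is the case $N=R$, $i=0$.

(b) Induct on $|M|$, which is finite by (a). By Lemma 2, $E^i(T)\ne0$ for some prime factor $T$ with $|T|\le|M|$. If $|T|=0$, then $T$ is a finite direct sum of simple modules, and we take $l=i$. Otherwise apply Lemma 6 to a simple quotient of $E^i(T)$. This gives $E^{i+1}(T/xT)\ne0$, where $|T/xT|\le|M|-1$, and induction applies. ∎

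## 4. Proofs of Theorems B and A

To handle ungraded modules over a graded ring, we use a standard leading-term argument.

**Lemma 8.** *Let $R$ be a ring and $M$ a module, with compatible exhaustive $\mathbb N$-filtrations. Suppose that $\operatorname{gr}R$ is noetherian and $\operatorname{gr}M$ is finitely generated. If $\operatorname{Ext}^i_{\operatorname{gr}R}(\operatorname{gr}M,\operatorname{gr}R)=0$, then $E^i(M)=0$.*

*Proof.* Lift homogeneous generators of $\operatorname{gr}M$ to obtain a surjection from a filtered free module. Give its kernel the induced filtration, and repeat. This yields a resolution $P_\bullet$ of $M$ by filtered free modules of finite rank such that $\operatorname{gr}P_\bullet$ resolves $\operatorname{gr}M$.

Since $\operatorname{gr}(P_\bullet^*)=(\operatorname{gr}P_\bullet)^*$, the hypothesis lets us lower the degree of any nonzero cocycle in $P_i^*$ by subtracting a coboundary. Degrees in $P_i^*$ are bounded below, so every cocycle is a coboundary. ∎

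### Proof of Theorem B

*Simple modules.* In the local case, let $S$ and $S'$ be the unique simple right and left modules. In the graded case, let them be the trivial right and left modules $k$. In both cases:

* **(i)** If $E^l(U)\ne0$ for a simple right module $U$, then $E^l(S)\ne0$. The same holds on the left with $S'$.
* **(ii)** If $E^l(S)\ne0$, then it contains a copy of $S'$.

Indeed, $E^l(S)$ has finite length by Lemma 4, so both statements are clear in the local case. In the graded case, $E^l(S)$ is graded of finite length, and its top degree gives (ii). Moreover, $R$ is a finitely generated PI algebra, so $U$ is finite-dimensional [MR, 13.10.3]. Filter $R$ by degree and put all of $U$ in filtration degree $0$. Then $\operatorname{gr}R=R$ and $\operatorname{gr}U=S^{\dim U}$, so Lemma 8 gives (i).

*A cokernel.* Let $M\ne0$ be a right module, with a resolution $P_\bullet$ by free modules of finite rank. For an integer $t$ with $0\le t\le j(M)$, put $C=\operatorname{coker}(P_{t-1}^*\to P_t^*)$, where $P_{-1}=0$. Then
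$$0\to P_0^*\to\cdots\to P_t^*\to C\to0$$
is a free resolution, whose dual complex is $P_t\to\cdots\to P_0$. Consequently
$$\operatorname{pd}C\le t,\qquad E^t(M)\subseteq C,\qquad E^t(C)\twoheadrightarrow M.\tag{$*$}$$

*The upper bound.* By $(*)$, $E^t(C)\ne0$, so $t\le n$. Thus $j(M)\le n$, and we may take $t=j(M)$. Corollary 7(a) gives
$$|M|\le|E^t(C)|\le n-j(M).$$

*The lower bound.* Some finitely generated left module has $E^n\ne0$, and all higher $E^l$ vanish on left modules. So Corollary 7(b) and (i) give $E^n(S')\ne0$.

Apply $(*)$ to $S$, with $t=j(S)$. By (ii), $S'\subseteq C$. Since $E^{n+1}(C/S')=0$, the map $E^n(C)\to E^n(S')$ is surjective. Hence
$$n\le\operatorname{pd}C\le j(S).$$
Finally, for any $M\ne0$, Corollary 7(b) and (i) give $E^l(S)\ne0$ for some $l\le j(M)+|M|$. Therefore $n\le j(S)\le j(M)+|M|$. ∎

### Proof of Theorem A

Proposition 1 is (1)⇔(3). Theorem B with $M=R$ gives $|R|=n$. If $B/I=0$, then (2) and (3) both hold. Otherwise Theorem B gives
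$$j(B/I)=|R|-|B/I|,$$
so (2)⇔(3). ∎

In (2), one may equally take the Krull dimension of $B/I$ as a ring. Indeed, $B$ is noetherian and embeds in the matrix ring $\operatorname{End}(B_R)$, so it is PI. Now apply (F3) to $B/I$ as a $(B,R)$-bimodule and as a $(B,B)$-bimodule.

## 5. Enveloping algebras and down-up algebras

For completeness we deduce Theorems 0.4 and 0.6 of [BHZ1] from Proposition 1, using known ideas. Here $\operatorname{char}k=0$ and $H=kG$ for a finite group $G$.

**Theorem C.** *Let $R=U(\mathfrak g)$ with $\dim\mathfrak g<\infty$, and let $G\subseteq\operatorname{Aut}_{\rm Lie}(\mathfrak g)$ contain no pseudo-reflection. Then $\varphi$ is an isomorphism.*

The proof combines Dedekind's elimination argument with passage to the associated graded ring; compare [EG, Theorem 1.5]. It avoids the reduction modulo $p$ used in [BHZ1].

*Proof.* The PBW filtration gives $\operatorname{gr}B=A\#kG$ with $A=\operatorname{Sym}\mathfrak g$, and the ideal $\operatorname{gr}I$ contains $\sum_{h\in G}h$. For $g\in G$ and $v\in\mathfrak g$, the operator $b\mapsto g(v)b-bv$ preserves this ideal. It multiplies the coefficient of $h$ by $g(v)-h(v)$.

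Choose any $v_g\in\mathfrak g$ for each $g\ne1$, and apply the corresponding operators to $\sum h$. Only the coefficient of $1$ survives, so
$$\prod_{g\ne1}\bigl(g(v_g)-v_g\bigr)\in\operatorname{gr}I.$$
Thus $\operatorname{gr}(B/I)$ is killed by the product of the ideals $A\cdot(g-1)\mathfrak g$ for $g\neq1$. Each has height $\operatorname{rank}(g-1)\ge2$. Hence $\operatorname{Ext}_A^i(\operatorname{gr}(B/I),A)=0$ for $i=0,1$, since $A$ is a polynomial ring. Apply Lemma 8 and Proposition 1. ∎

Now let $R$ be a noetherian graded down-up algebra:
$$R=k\langle x,y\rangle/(x^2y-\alpha xyx-\beta yx^2,\ xy^2-\alpha yxy-\beta y^2x),\qquad\beta\ne0.$$
As in [BHZ1], we use the standard facts that $R$ is Artin–Schelter regular of dimension $3$ and Cohen–Macaulay [KMP, Le]. Explicitly, $j(M)+\operatorname{GKdim}M=3$ for every nonzero finitely generated $M$, and $k$ has the minimal resolution
$$0\to R(-4)\to R(-3)^2\to R(-1)^2\to R\to k\to0.$$

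**Theorem D.** *For every finite group $G$ of graded automorphisms of $R$, we have $\operatorname{GKdim}B/I\le1$ and $j(B/I)\ge2$, and $\varphi$ is an isomorphism.*

No further restriction on $(\alpha,\beta)$ is needed. The trace argument below is due to Li and Zhu [LZ, §3]. The assertion about double roots is the known absence of quasi-reflections [KKZ].

*Proof.* For a graded $G$-module $M$, put $\operatorname{Tr}_M(g)=\sum_m\operatorname{tr}(g|M_m)z^m$. Minimal resolutions can be chosen $G$-equivariant. The resolution of $k$ gives
$$\operatorname{Tr}_R(g)^{-1}=p_g(z)=1-(a+b)z+uz^3-cz^4.$$
Here $a,b$ are the eigenvalues of $g$ on $R_1$, $u$ is a scalar, and $c$ is the eigenvalue on $\operatorname{Tor}_3^R(k,k)$. This space lies in degree $4$, so the bar complex shows that $c=a^ib^{4-i}$ for some $i$. Regard the roots of unity $a,b,c$ as complex numbers.

Suppose that $1$ is a multiple root of $p_g$. Then $3p_g(1)-p_g'(1)=0$, which says that $(c-1)/2=a+b-2$. This is an algebraic integer. If $c\ne\pm1$, its norm would have absolute value strictly between $0$ and $1$. If $c=-1$, then $a+b=1$, so $a=b^{-1}$ is a sixth root of unity and $c=a^{2i-4}$ is a cube root of unity, a contradiction. Hence $c=1$ and $a+b=2$, so $g=1$.

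Let $M=B/I$, regarded as a left $B$-module. Its finite equivariant resolution shows that $p_g\operatorname{Tr}_M(g)$ is a polynomial. Since $eM=0$, its Hilbert series is
$$\operatorname{Tr}_M(1)=-\sum_{g\ne1}\operatorname{Tr}_M(g),$$
which has at most a simple pole at $z=1$. So $B/I$ has GK dimension at most $1$ on either side. Therefore $j(B/I)\ge2$, and Proposition 1 applies. ∎
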